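# Generators of Fat Point Ideals via a Second Blowing Down

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give short proofs of Harbourne's theorems on the maximal rank property for fat points in $\mathbf P^2$: the asymptotic theorem for Cremona equivalence classes, and the classification for uniform fat points at $r\le 9$ general points. The first follows from a single inequality. The second follows by viewing the cotangent bundle of the plane from a second blowing down of the blown up surface.

## 1. Introduction

The ground field $k$ is algebraically closed, of any characteristic. Let $I=I(Z)\subset R=k[x_0,x_1,x_2]$ be the ideal of a fat point subscheme $Z=m_1p_1+\cdots+m_rp_r$ of $\mathbf P^2$. Its minimal generators of degree $t+1$ are counted by the cokernel of the multiplication map $\mu_t:I_t\otimes R_1\to I_{t+1}$. If every $\mu_t$ is injective or surjective, $I$ has the *maximal rank property*. Write $\alpha(Z)$ for the first degree in which $I$ is nonzero, and $\beta(Z)$ for the first in which its forms have no common factor.

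The paper [H1] has two principal results, and we reprove both in full. The terms in the first are recalled in Section 1.2.

**Theorem 1.1:** *Suppose $p_1,\dots,p_r$ are strongly nonspecial and $Z=\sum m_ip_i$ is expectedly good. With finitely many exceptions, every $Z'$ Cremona equivalent to $Z$ satisfies $\alpha(Z')=\beta(Z')$, and $I(Z')$ has the maximal rank property.*

The second concerns uniform subschemes.

**Theorem 1.2:** *Let $p_1,\dots,p_r$ be $r\le 9$ general points, and let $Z_m=m(p_1+\cdots+p_r)$.*

*(a) $I(Z_m)$ has the maximal rank property for all $m>0$ if and only if $r\in\{1,4,9\}$.*

*(b) $\mu_{\beta(Z_m)}$ has maximal rank for all $m>0$ if and only if $r\notin\{7,8\}$.*

Theorem 4.3 lists every failure in (b), together with the dimension (7, 48 or 16) of the cokernel. It also yields:

**Corollary 1.3:** *In Theorem 1.2, the cases where $\alpha(Z_m)=\beta(Z_m)$ and $\mu_{\beta(Z_m)}$ does not have maximal rank are exactly*

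- *$(r,m)=(7,3s)$ with $3\le s\le 7$;*
- *$(r,m)=(8,6s)$ with $9\le s\le 16$;*
- *$(r,m)=(8,6s+1)$ with $6\le s\le 13$.*

### 1.1. Previous Work

The proof of Theorem 1.2 in [H1] relies on [Cat] for $r\le5$ and on [H2] for $r=9$. For $r=6,7,8$ it runs inductions over the residues of $m$ modulo $2$, $3$ and $6$. Eight points require a study of multiplication maps on rational sextics and nearly twenty initial cases. Arbitrary multiplicities were treated in [Fi], [H3] and [FHH] for six, seven and eight points respectively. Those theorems are more general than the ones here. The eight point theorem rests on the seven point theorem, on the lists of rational curves of self-intersection $-1$ and $0$, and on a further case analysis.

Our simplification comes from Proposition 4.2. For $r=6,7,8$ the blown up surface has a classical second morphism to $\mathbf P^2$. For $r=6,8$ the two pullbacks of the cotangent bundle differ only by a twist, and for $r=7$ one short exact sequence serves the same purpose. The failures of maximal rank, with their thresholds and their sizes, can then be read off from cohomology on $\mathbf P^2$. No multiplicity is checked individually, and no earlier result on fat points is used.

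Several ingredients are known. The cotangent bundle is a standard tool for this problem [GHI1]. Lemma 2.2 is the sheaf form of a bound in [H1], and it underlies Ascenzi's bounds (see [As], [GHI2]). The argument for Lemma 2.3(a) appears in [FHH]. Proposition 4.2(a) expresses the classical linear syzygy among the cubics through seven points (cf. [V]), and [GHI2] uses such syzygies to study splitting types. Proposition 4.2(b) is in keeping with the uniqueness of exceptional bundles on del Pezzo surfaces ([Go], [KO]), but we prove it directly.

For Theorem 1.1 we keep the injectivity criterion of [H1]. Summing it over the points replaces the analysis of Weyl group orbits and gives an explicit bound on the exceptions.

### 1.2. Blowings up of $\mathbf P^2$

Let $\pi:X\to\mathbf P^2$ blow up the distinct points $p_1,\dots,p_r$. Let $L$ be the pullback of a line, let $E_i$ be the curve over $p_i$, and put $E=\sum E_i$. The canonical class is $K=-3L+E$. Classes $dL-mE$ are called *uniform*. A class is *nef* if it meets every curve nonnegatively, and an *exceptional curve* is a smooth rational curve of self-intersection $-1$.

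For a class $F$, let $\mu_F:H^0(F)\otimes H^0(L)\to H^0(F+L)$ be multiplication. With $F_t(Z)=tL-\sum m_iE_i$, we have $I(Z)_t=H^0(F_t(Z))$ and $\mu_t=\mu_{F_t(Z)}$. We use two elementary facts.

- The class $F_\beta(Z)$ is effective and nef, since its fixed components are among the $E_i$, which it meets nonnegatively.
- If $t>\alpha(Z)$, then $\mu_t$ is not injective, since it kills $x_0f\otimes x_1-x_1f\otimes x_0$ for $0\ne f\in I_{t-1}$.

The following definitions are those of [H1]. The Weyl group $W$ is generated by the reflections in the classes $E_i-E_{i+1}$ and, if $r\ge3$, $L-E_1-E_2-E_3$. It preserves $K$ and the intersection form.

- The points are *strongly nonspecial* if $h^0(wF)=h^0(F)$ for all classes $F$ and all $w\in W$.
- $Z$ and $Z'$ are *Cremona equivalent* if $F_{\beta(Z)}(Z)$ and $F_{\beta(Z')}(Z')$ lie in one $W$-orbit.
- $Z$ is *expectedly good* if $F_\alpha(Z)=H+N$, where $H$ is nef with $h^0(H)=h^0(F_\alpha(Z))$ and $h^1(H)=0$, and $N$ is a nonnegative sum of exceptional curves with $h^0(N)=1$.

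For $r\le9$ we call the points *general* if they lie on a smooth cubic and, when $r\le8$, no three are collinear, no six are on a conic, and no cubic through eight of them is singular at one of them. For $r\le 8$ these conditions make $-K$ ample [D].

## 2. Background on Surfaces

Let $\Omega$ be the cotangent bundle of $\mathbf P^2$ and put $M=\pi^*(\Omega(1))$. The Euler sequence
$$0\to M\to H^0(L)\otimes\mathcal O_X\to\mathcal O_X(L)\to0$$
gives $c_1(M)=-L$, $c_2(M)=1$, and
$$\ker\mu_F=H^0(M(F)),\qquad \operatorname{cok}\mu_F\subseteq H^1(M(F)),$$
with equality on the right when $h^1(F)=0$.

On $\mathbf P^2$, the bundle $\Omega(j)$ has nonzero sections exactly when $j\ge2$, and no higher cohomology when $j\ge1$. The bundle $\mathcal O(j)$ has no higher cohomology when $j\ge-2$.

**Lemma 2.1:** *Let $V$ be a vector bundle of rank $\rho$ on $\mathbf P^2$, and let $U=(\pi^*V)(\sum u_iE_i)$ with all $u_i\ge0$. Then $h^0(U)=h^0(V)$. If $V$ has no higher cohomology, then $h^1(U)=\rho\sum\binom{u_i}2$ and $h^2(U)=0$.*

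**Proof:** The bundles $V$ and $\pi^*V$ have the same cohomology. Add the $E_i$ one at a time. The $j$th copy of $E_i$ contributes the quotient $\mathcal O_{\mathbf P^1}(-j)^{\rho}$, which has $h^0=0$ and $h^1=\rho(j-1)$. ♦

**Lemma 2.2:** *For each $i$ there is an exact sequence*
$$0\to\mathcal O_X(E_i-L)\to M\to\mathcal O_X(-E_i)\to0.$$

**Proof:** Take $p_i=(1:0:0)$. As sections of $L-E_i$, the forms $x_1,x_2$ have no common zero. Thus $(0,x_2,-x_1)$ is a nowhere vanishing section of $M(L-E_i)$. The quotient is determined by $c_1(M)$. ♦

**Lemma 2.3:** *Suppose the points lie on a smooth plane curve of degree $c\le3$ and genus $g$, with proper transform $C$. Let $F$ be any class.*

*(a) If $F\cdot C\le c-2$ and $h^0(M(F-C))=0$, then $h^0(M(F))=0$.*

*(b) If $F\cdot C\ge2g$ and $h^1(M(F-C))=0$, then $h^1(M(F))=0$.*

*(c) If $c=3$ and $r\le9$, then $h^1(M(sL-tK))=0$ for all $s\ge1$ and $t\ge0$.*

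**Proof:** Let $A$ be a line bundle on $C$ of degree at most $c-2$. Then $H^0(M\otimes A)$ is the kernel of $H^0(A)\otimes H^0(X,L)\to H^0(A(L))$, and this kernel is zero. Indeed, if $c=1$ then $h^0(A)=0$. Otherwise $h^0(A)\le1$, and no nonzero linear form vanishes on $C$.

Now use $0\to M(F-C)\to M(F)\to M(F)|_C\to0$. Taking $A=\mathcal O_C(F)$ gives (a). Since $M^*\cong M(L)$, the space $H^1(M(F)|_C)$ is dual to $H^0(M\otimes A)$ with $A=\omega_C(L-F)$. This $A$ has degree $2g-2+c-F\cdot C$, which gives (b).

In (c) we have $C=-K$ and $(sL-tK)\cdot C\ge3$. So (b) applies inductively, starting from $h^1(M(sL))=0$. ♦

## 3. A Bound and its Application

**Lemma 3.1:** *If $G$ is nef and $\mu_G$ is not injective, then $2\,G\cdot L\le rG^2-K\cdot G$.*

**Proof:** Write $G=dL-\sum m_iE_i$. Then $0\le m_i\le d$ and $G^2\ge0$, and we may assume $d>0$. By Lemma 2.2, for each $i$ either $G-E_i$ or $G-(L-E_i)$ is effective. Intersecting with $G$ gives $\min(m_i,d-m_i)\le G^2$, so $m_i(d-m_i)\le dG^2$. Summing over $i$, we get
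$$rdG^2\ \ge\ d\sum m_i-\sum m_i^2\ =\ d(3d+K\cdot G)-(d^2-G^2)\ \ge\ d(2d+K\cdot G).$$
Now divide by $d$. ♦

**Theorem 3.2:** *Let the points be strongly nonspecial, and let $G$ be effective and nef with $h^1(G)=0$. For $w\in W$ write $wG=F_d(Z')$. If*
$$2d>rG^2-K\cdot G,$$
*then $\alpha(Z')=d$ and $I(Z')$ has the maximal rank property. The inequality holds for all but finitely many classes $wG$.*

**Proof:** The group $W$ preserves $h^0$, hence $h^2$ by duality and $h^1$ by Riemann–Roch. It preserves the effective classes, hence also the nef ones. So $wG$ is effective and nef with $h^1(wG)=0$.

The number $rG^2-K\cdot G$ is $W$-invariant, so $\mu_d$ is injective by Lemma 3.1. Therefore $\alpha(Z')=d$, and $\mu_t$ is injective for all $t\le d$.

For $t>d$, restriction to a line gives $h^1(F_{t-1}(Z'))=0$ inductively, and duality gives $h^2(F_{t-2}(Z'))=0$. The Koszul sequence $0\to\mathcal O_X(-2L)\to\mathcal O_X(-L)^3\to M\to0$ then shows that $h^1(M(F_t(Z')))=0$. Thus $\mu_t$ is surjective.

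Finally, there are only finitely many nef classes of bounded degree $d$, since their multiplicities lie between $0$ and $d$. ♦

**Proof of Theorem 1.1:** Apply Theorem 3.2 to $G=F_\beta(Z)$. If $Z'$ is Cremona equivalent to $Z$, then by definition $F_d(Z')\in WG$ for $d=\beta(Z')$. So we need only check that $h^1(G)=0$.

We have $G=H+(\beta-\alpha)L+N$, and $h^1(G-N)=0$ by restriction to lines. Distinct components $A,B$ of $N$ are disjoint, because Riemann–Roch gives $1=h^0(N)\ge h^0(A+B)\ge1+A\cdot B$. Hence $(G-N')\cdot A\ge0$ for every component $A$ and every divisor $N'$ with $0\le N'\le N$. As each $A$ is a smooth rational curve, adding the components of $N$ to $G-N$ one at a time keeps $h^1$ zero. ♦

## 4. At Most Nine Points

From now on the points are general.

### 4.1. Up to Five Points

Let $C=cL-E$ be the proper transform of a line through $p_1$ if $r=1$, and of a smooth conic through the points if $2\le r\le5$.

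**Proposition 4.1:** *If $r\le5$, then $\mu_F$ is surjective for every nef uniform class $F$. If $r=1$ or $4$, every $I(Z_m)$ has the maximal rank property.*

**Proof:** Write $F=dL-mE=sL+mC$. Here $m\ge0$, and $s\ge0$ because $s$ equals $F\cdot(L-E_1)$ or $F\cdot(L-E_1-E_2)$, according as $c=1$ or $2$. The number $(sL+jC)\cdot C$ is nonnegative for $j=0$ and $j=m$, hence for all $j$ between them. Starting from $h^1(M(sL))=0$, Lemma 2.3(b) gives $h^1(M(F))=0$.

If $r=1$ or $4$, then $C^2=0$ and $C$ is nef. For $m>0$, the class $sL+mC$ is therefore nef when $s\ge0$ and has no sections when $s<0$. ♦

### 4.2. Six, Seven and Eight Points

Let $C\in|-K|$ be the proper transform of a smooth cubic through the points. Define classes $E_i'$, $L'$ and an integer $n$ as follows.

| $r$ | $E_i'$ | $L'$ | $n$ |
|---|---|---|---|
| 6 | $2L-E+E_i$ | $5L-2E$ | 2 |
| 7 | $-K-E_i$ | $8L-3E$ | 3 |
| 8 | $-2K-E_i$ | $17L-6E$ | 6 |

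These are the classical double-six, Geiser and Bertini configurations. With $E'=\sum E'_i$, we have $E_i'\cdot E_j'=-\delta_{ij}$, $-K\cdot E_i'=1$, and
$$K=-3L'+E',\qquad L+L'=-nK.\tag{1}$$

Each $E_i'$ is effective by Riemann–Roch, and integral because $-K$ is ample. By adjunction the $E_i'$ are therefore disjoint exceptional curves. Contracting them gives a smooth rational surface of Picard number one, and so a second blowing down $\pi':X\to\mathbf P^2$. By (1), its line class is $L'$.

Since $C\cdot E_i'=1$, the image $\pi'(C)$ is a smooth cubic through the points $\pi'(E_i')$. Thus Section 2 also applies to $\pi'$ and $M'=\pi'^*(\Omega(1))$.

**Proposition 4.2:**

*(a) If $r=7$, there is an exact sequence $0\to\mathcal O_X(K)\to M\to\mathcal O_X(-K-L)\to0$.*

*(b) If $r=6$ or $8$, then $M\cong M'(L'+hK)$, where $h=n/2$.*

**Proof:** (a) Restriction to $C$ gives $h^0(-K)=1+2=3$ and $h^0(L-K)=3+5=8$. So $\mu_{-K}$ has a kernel, and $M(-K)$ has a nonzero section $\sigma$.

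For any curve $\Gamma$ we have $(-K-\Gamma)\cdot C\le1$ and $h^0(M(-\Gamma))=0$. Hence $h^0(M(-K-\Gamma))=0$ by Lemma 2.3(a), and $\sigma$ has only isolated zeros. Their number, with multiplicity, is
$$c_2(M(-K))=1+L\cdot K+K^2=0.$$
Thus $\sigma$ vanishes nowhere, which gives the sequence.

(b) Put $B=-hK-E_r'$. Then $B=L-E_6$ if $r=6$, and $B=3L-E_1-\cdots-E_7$ if $r=8$. In both cases there is an exact sequence
$$0\to\mathcal O_X(-B)\to M\to\mathcal O_X(B-L)\to0.$$
For $r=6$ this is Lemma 2.2. For $r=8$ it is (a), pulled back from the blowing up of $p_1,\dots,p_7$. On the other hand, Lemma 2.2 for $\pi'$ and $E_r'$, twisted by $L'+hK$, reads
$$0\to\mathcal O_X(-B)\to M'(L'+hK)\to\mathcal O_X(B-L)\to0.$$

Neither sequence splits. Indeed, $M$ is trivial on $E_6$, where $-B$ has degree $-1$, and $M'$ is trivial on $E_r'$, where $E_r'-L'$ has degree $-1$. By (1) and Lemma 2.1, the space of extensions
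$$H^1(L-2B)=H^1(-L'+2E_r')$$
is one-dimensional. So the two middle terms are isomorphic. ♦

By (1), every uniform class is an integer combination of $L$ and $K$, and also of $L'$ and $K$. The coefficients of $L$ and $L'$ in the two expressions are opposite. Intersecting with $E_1$ or $E_1'$ shows that a nef uniform class has one of the forms
$$sL-tK\quad(s\ge1,\ t\ge0),\qquad\qquad sL'-tK\quad(s,t\ge0).\tag{2}$$
These classes have no fixed components, since $L$, $L'$ and $-K$ have none. They have $h^1=0$, by restriction to $C$ and induction on $t$.

**Theorem 4.3:** *Let $6\le r\le8$ and let $F$ be a nef uniform class. Then $\mu_F$ fails to have maximal rank in exactly the following cases.*

| $r$ | $F$ | $\dim\operatorname{cok}\mu_F$ |
|---|---|---|
| 7 | $s(8L-3E)$, $s\ge3$ | 7 |
| 8 | $s(17L-6E)$, $s\ge9$ | 48 |
| 8 | $s(17L-6E)+(3L-E)$, $s\ge6$ | 16 |

**Proof:** Since $h^1(F)=0$, the kernel and cokernel of $\mu_F$ are $H^0(M(F))$ and $H^1(M(F))$. Lemma 2.3(c) handles the first form in (2), so let $F=sL'-tK$ with $s,t\ge0$.

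Suppose $r=6$ or $8$, so that $h=1$ or $3$. By Proposition 4.2(b),
$$M(F)\cong M'\big((s+1)L'-(t-h)K\big).$$
If $t\ge h$, then $h^1(M(F))=0$ by Lemma 2.3(c) for $\pi'$. Otherwise put $u=h-t\ge1$, so that
$$M(F)\cong\pi'^*\big(\Omega(s+2-3u)\big)\otimes\mathcal O_X(uE').$$
By Lemma 2.1, this bundle has no sections when $s<3u$. When $s\ge3u$, it has nonzero sections and $h^1=ru(u-1)$. Maximal rank therefore fails exactly when $u\ge2$ and $s\ge3u$. This requires $r=8$, and $u=3,2$ give the last two rows.

Suppose $r=7$. For $t=0$ or $1$, Proposition 4.2(a) and (1) give
$$0\to\mathcal O_X\big((s+3t-3)L'+(1-t)E'\big)\to M(F)\to\mathcal O_X\big((s+3t-5)L'+(2-t)E'\big)\to0.$$
Apply Lemma 2.1 to the two ends.

If $t=1$, both ends have $h^1=0$, so $h^1(M(F))=0$. Lemma 2.3(b) extends this to all $t\ge1$.

If $t=0$ and $s\le2$, neither end has sections. If $t=0$ and $s\ge3$, the left end has nonzero sections and no higher cohomology, while the right end has $h^1=7$. This gives the first row. ♦

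**Example 4.4:** For eight points of multiplicity $54$, the class in degree $153$ is $9L'$, and $M(9L')\cong\pi'^*(\Omega(2))\otimes\mathcal O_X(3E')$. The kernel of $\mu_{153}$ thus corresponds to the three Koszul relations among the coordinates of the second plane. Each of the eight curves $E_i'$ contributes $6$ to the cokernel.

### 4.3. Nine Points

**Proposition 4.5:** *For any nine distinct points of a smooth cubic, every $I(Z_m)$ has the maximal rank property.*

**Proof:** Let $C\in|-K|$ be the proper transform of the cubic, and write $F=dL-mE=sL+mC$. If $s\ge1$, then $\mu_F$ is surjective by Lemma 2.3(c). If $s\le0$, then $h^0(M(sL))=0$ and $(sL+jC)\cdot C=3s\le0$ for all $j$. So $\mu_F$ is injective by Lemma 2.3(a). ♦

### 4.4. Proofs of Theorem 1.2 and Corollary 1.3

**Proof of Theorem 1.2(a):** Propositions 4.1 and 4.5 cover $r=1,4,9$. For each other $r$ there is an effective class $D=aL-bE$ with $a,b>0$ and $a^2<rb^2$. For $r=2,3,5$ take $L-E$, $3L-2E$, $2L-E$ respectively, and for $r=6,7,8$ take $E'$.

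As in [H1], such a class forces a failure. For $m=jb$ we have $\alpha(Z_m)\le ja$, while $F_\beta(Z_m)\cdot D\ge0$ gives $\beta(Z_m)\ge jrb^2/a$. Hence $\alpha<\beta-1$ for large $j$, and then $\mu_{\beta-1}$ is not injective. It is not surjective either, because the forms in its image have a common factor and those of $I_\beta$ do not. ♦

**Proof of Theorem 1.2(b) and Corollary 1.3:** The class $F_\beta(Z_m)$ is nef. By Propositions 4.1 and 4.5 and Theorem 4.3, $\mu_\beta$ fails to have maximal rank exactly when this class is listed in Theorem 4.3.

Conversely, let $F=sL'-tK$ be a listed class. Its multiplicity is $m=ns+t$, and by (1),
$$F-L=\big(s+1-3(n-t)\big)L'+(n-t)E'.$$
This class meets $E_1'$ negatively, so no $F-jL$ with $j\ge1$ is nef. Since $F$ has no fixed components, $F=F_\beta(Z_m)$. This proves Theorem 1.2(b).

Finally, $\alpha(Z_m)=\beta(Z_m)$ means $h^0(F-L)=0$, which by Lemma 2.1 is equivalent to $s\le3(n-t)-2$. For $(n,t)=(3,0)$, $(6,0)$ and $(6,1)$, this reads $s\le7$, $s\le16$ and $s\le13$ respectively. ♦
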